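\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\LL{\mathbb L}
\def\OO{{\mathcal O}}
\def\JJ{{\mathcal J}}
\def\eps{\varepsilon}
\def\ord{\operatorname{ord}}
\def\saw#1{(\!(#1)\!)}

\newtheorem{theorem}{Theorem}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Jumping numbers and topology of plane curve singularities\footnote{Math. Subject Class. 14H20, 14F18, 32S55, 05A16. Keywords: jumping numbers, spectrum, motivic zeta function, Eggers tree, topological type.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jumping numbers of an irreducible plane curve singularity determine its topological type. K.~Tucker asked whether the same holds for a reducible one when the types of its branches are given. We show that this fails for almost all topological types, even if the motivic zeta function is also given. Among the $T$ types with Milnor number below a large bound, almost every one shares its jumping numbers, their multiplicities and its branches with $T^{1-o(1)}$ others. The total number of spectra of these types is $T^{1/3+o(1)}$.
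\end{abstract}

\section{Introduction}\label{sec1}

The jumping numbers of a plane curve singularity $C$ are the values of $\alpha$ at which the multiplier ideal $\JJ(\alpha C)$ changes. They appeared in \cite{Lib} as constants of quasi-adjunction and were studied systematically in \cite{ELSV}. Counted with multiplicities, those in the interval $(0,1)$ coincide with the corresponding part of the Hodge spectrum: see \cite{Bud}.

In \cite{Jar} it was proved that the jumping numbers of an irreducible curve determine its topological type. For reducible curves, the Alexander polynomial with one variable for each branch is a complete invariant \cite{Yam}, but invariants which do not separate the branches behave differently. In \cite{SSS} the spectral pairs were shown to be additive under splicing, and curves of different topological types with the same spectral pairs were found. In \cite{DBM} such examples were given for the integral Seifert form. For the latter no coincidences occur at small Milnor numbers: by \cite{Cas}, the integral monodromy already distinguishes all the types with Milnor number at most $16$.

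In \cite{Tuc}, after observing that the result of \cite{Jar} does not extend to reducible curves, K.~Tucker asked whether the jumping numbers of a curve {\em together with the topological types of its branches} determine its topological type. The construction of \cite{SSS}, with a suitable parity of the exponents, already gives pairs of curves for which this is false. We recall it in Section~\ref{sec2} and claim no novelty for it. These curves are very symmetric. They leave open whether the answer is positive apart from exceptional cases, and how much of the topological type the jumping numbers retain in general.

We answer both questions. The failure is the rule: almost every topological type shares its jumping numbers, their multiplicities and its branches with $T^{1-o(1)}$ of the $T$ types with Milnor number at most $M$ (Theorem~\ref{main}). Adding the motivic zeta function does not restore uniqueness, again for almost every type. We also find the size of the set of all spectra. There are $M^{(1/2+o(1))\sqrt M}$ types and only $M^{(1/6+o(1))\sqrt M}$ spectra (Theorems~\ref{types} and~\ref{spectra}).

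Theorem~\ref{main} is an analogue of the theorem of A.~Schwenk that almost all trees are cospectral \cite{Sch}. Its proof rests on the additivity found in \cite{SSS}: the invariants are sums of local terms attached to the nodes of a tree. Instead of exchanging pieces of the tree, we compare the number of trees with the number of collections of local terms.

All curves below are reduced singular germs in $(\C^2,0)$. Two curves have the same {\em topological type} if a germ of a homeomorphism of $(\C^2,0)$ takes one to the other. They have {\em the same branches} if there is a bijection between their branches preserving the topological types. A {\em collection} is a finite multiset, and $\log$ is the natural logarithm.

\section{Jumping numbers and Eggers trees}\label{sec2}

We first recall the Eggers tree and the toric resolution of a curve (see \cite{Wall} and \cite{GGP}), and write the invariants in these terms.

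Let $C=\{f=0\}$ have multiplicity $m$, Milnor number $\mu$ and $r$ branches. Choose the coordinates so that the line $x=0$ is not tangent to $C$, and let $y=\eta_i(x)$, $i=1,\ldots,m$, be the Puiseux roots of $f$. For a real $e\ge1$, truncate each root by keeping the terms with exponents less than $e$. The conjugacy classes of these truncations are the points of {\em height} $e$ of the {\em Eggers tree}. For a point $v$ of height $e_v$, the {\em index} $n_v$ is the number of conjugates of the truncation, and the {\em weight} $l_v$ is the number of roots having one given truncation. The point $v$ is a {\em node} if these $l_v$ roots do not all have the same coefficient of $x^{e_v}$.

For a node $v$, let $p_v$ be the denominator of $n_ve_v$. If $p_v>1$, the $p_v$-th roots of unity act on the non-zero coefficients, and each orbit gives an {\em ordinary direction} going up from $v$, of index $n_vp_v$. Let $j_v$ be the number of roots with the zero coefficient. If $j_v>0$, they give the {\em special direction}, of index $n_v$ and weight $j_v$. If $p_v=1$, each coefficient gives an ordinary direction and we put $j_v=0$. Thus, if $l_{v,1},\ldots,l_{v,o_v}$ are the weights of the ordinary directions, one has $o_v\ge1$ and
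\begin{equation}\label{weights}
l_v=j_v+p_v(l_{v,1}+\ldots+l_{v,o_v})\,.
\end{equation}
A direction of weight $1$ contains no nodes and corresponds to a branch of $C$. A direction of weight $l\ge2$ leads to a node of weight $l$. By induction, (\ref{weights}) shows that there are at most $l_v-1$ nodes above $v$, including $v$ itself.

\begin{definition}
The {\em shape} of $C$ is the rooted tree formed by the nodes and the branches, with the numbers $p_v$ and with the special directions marked.
\end{definition}

The shape determines $m$ and all the indices and weights. Two curves have the same topological type if and only if there is an isomorphism of their shapes preserving the heights of the nodes. Let $k$ be the number of nodes. When the height passes $e_v$, each of the $n_v$ conjugate truncations splits into at least $\max(2,p_v)$ truncations. The total number of truncations grows from $1$ to $m$. Therefore
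\begin{equation}\label{small}
k\le\sum_v n_v\le m-1\,,\qquad \sum_v(p_v-1)\le m-1\,,\qquad \prod_v n_vp_v\le 4^m\,.
\end{equation}

Let $\Delta_v$ be the difference between $e_v$ and the height of the preceding node. For the first node put $\Delta_v=e_v-1$. Teissier's formula $\mu+m-1=\sum_{i\ne j}\ord(\eta_i-\eta_j)$ takes the form
\begin{equation}\label{milnor}
\mu=(m-1)^2+\sum_v n_vl_v(l_v-1)\Delta_v\,.
\end{equation}

An embedded resolution $\pi$ of $C$ is obtained as follows. Start from the root of the tree, or from an ordinary direction of weight at least $2$. Go to the first node and continue along special directions as far as possible. The nodes met on the way correspond to the sides of the Newton polygon of the total transform of $f$ in a chart with suitable coordinates $(x',y')$. Here $x'=0$ is the line $x=0$ in the first chart, and the exceptional component of the preceding node in the other charts. The side corresponding to $v$ has a primitive normal $(p_v,q_v)$, and the ordinates of its ends are $l_v$ and $j_v$. Its polynomial has $o_v$ non-zero roots, of multiplicities $l_{v,i}$.

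In this chart one makes the toric modification given by a regular subdivision of the normal fan. The ray $(p_v,q_v)$ gives a component $E_v$, and the $o_v$ roots give the origins of the next charts on it. For uniformity we choose subdivisions in which no ray $(p_v,q_v)$ is adjacent to a coordinate axis. The multiplicity $N_v$ of $f\circ\pi$ and the multiplicity $\nu_v-1$ of the Jacobian of $\pi$ along $E_v$ are given by
\begin{equation}\label{levels}
N_v=n_vp_v\Big(m+\sum_{w\le v}l_w\Delta_w\Big)\,,\qquad \nu_v=n_vp_v(1+e_v)\,,
\end{equation}
where $w$ runs over the nodes from the first one up to $v$.

\begin{definition}
The number $N_v$ is the {\em level} of the node $v$. Its {\em label} $\lambda_v$ consists of $n_v$, $p_v$, $q_v\bmod p_v$, $j_v$ and the collection of the weights $l_{v,i}$.
\end{definition}

We fix once and for all one curve and one such resolution for each topological type.

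Let $E_\sigma$ be the exceptional components of $\pi$, let $N_\sigma$ be their multiplicities in $F=\pi^*C$, and let $\delta_\sigma$ be the number of components of $F$ meeting $E_\sigma$. The component $E_v$ has $o_v+2$ neighbours. The components with one neighbour (the dead ends) are one of multiplicity $m$ and, for each $v$ with $j_v=0$, one of multiplicity $N_v/p_v$. All the other exceptional components have two neighbours. In the A'Campo formula $\mu-1=\sum_\sigma(\delta_\sigma-2)N_\sigma$ \cite{AC}, a node together with its dead end contributes at least $N_v/2$, since $j_v=0$ and $p_v=1$ imply $o_v\ge2$. Thus
\begin{equation}\label{sumN}
\sum_vN_v\le2(\mu+m-1)\le4\mu\,.
\end{equation}

The multiplier ideal is $\JJ(\alpha C)=\pi_*\OO(K_\pi-\lfloor\alpha F\rfloor)$. The set of jumping numbers is periodic with period $1$ and contains $1$, so it is enough to consider $0<\alpha<1$. For small $\eps>0$ put
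$$
s_C(\alpha)=\dim\JJ((\alpha-\eps)C)/\JJ(\alpha C)\,,\qquad P_C(t)=\sum_{0<\alpha<1}s_C(\alpha)t^\alpha\,.
$$
The fractional polynomial $P_C$ records the jumping numbers with their multiplicities. Knowing $P_C$ and $r$ is equivalent to knowing the spectrum.

Let $\saw{z}=\{z\}-\frac12$ for $z\notin\Z$ and $\saw{z}=0$ for $z\in\Z$. One has the known equation (cf.\ \cite{SSS}, \cite{Bud}, \cite{AADG})
\begin{equation}\label{jump}
s_C(\alpha)=\sum_{\sigma:\ \alpha N_\sigma\in\Z}\Big(\frac{\delta_\sigma}2-1+\sum_{\tau}\saw{\alpha N_\tau}\Big)\,,
\end{equation}
where $\tau$ runs over the neighbours of $E_\sigma$, and $N_\tau=1$ for a component of the strict transform. Indeed, let $D$ be the sum of the $E_\sigma$ with $\alpha N_\sigma\in\Z$. The local vanishing theorem \cite[Theorem~9.4.1]{Laz} says that $R^1\pi_*\OO(K_\pi-\lfloor\beta F\rfloor)=0$ for $\beta>0$. Hence $s_C(\alpha)=\chi(\OO_D(K_\pi-\lfloor\alpha F\rfloor+D))$. If $E_\sigma\subset D$ meets $a_\sigma$ other components of $D$, this bundle has degree $-2+a_\sigma+\sum_\tau\{\alpha N_\tau\}$ on it, and $\chi(\OO_D)=\sum(1-a_\sigma/2)$. This gives (\ref{jump}).

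Since $E_\sigma\cdot F=0$, one has $\sum_\tau N_\tau\equiv0\bmod N_\sigma$. So the components with two neighbours contribute nothing to (\ref{jump}). The neighbour of $E_v$ in the $i$-th ordinary direction has multiplicity congruent to $l_{v,i}$ modulo $N_v$. The neighbour given by the ray $(p',q')$ with $p_vq'-p'q_v=1$ has multiplicity $(p'N_v+j_v)/p_v$, and $p'\bmod p_v$ is determined by $q_v\bmod p_v$. The residue of the remaining neighbour is minus the sum of the others. Consequently:

\smallskip
\noindent{\bf (A)} {\em $P_C$ is determined by $m$ and the collection of the pairs $(\lambda_v,N_v)$.}
\smallskip

The (naive, local) {\em motivic zeta function} $Z_C(t)$ is the integral of $t^{\ord f}$ over the space of arcs through the origin \cite{DL}. We normalize the measure of this space to $1$ and denote by $\LL$ the class of the affine line. The integral can be computed chart by chart, as in \cite{ACLM}. Put
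$$
X_v=\LL^{-\nu_v}t^{N_v},\quad Y_j=\LL^{-1}t^j,\quad S_v(j)=\sum_{a\ge1,\ b>aq_v/p_v}X_v^{a/p_v}\,Y_j^{\,b-aq_v/p_v}\,,
$$
where $a$ and $b$ are integers, and write $G(X)=X/(1-X)$. Then
\begin{equation}\label{zeta}
\frac{Z_C(t)}{(\LL-1)^2}=\frac{G(Y_m)}{\LL-1}+\sum_v\Big(S_v(j_v)-S_v(l_v)+G(X_v)\sum_{i=1}^{o_v}\Big(G(Y_{l_{v,i}})-\frac1{\LL-1}\Big)\Big).
\end{equation}

To see this, divide the arcs through the origin of a chart according to $(a,b)=(\ord x',\ord y')$, and omit the common factor $(\LL-1)^2$. The open sector between the rays of two consecutive nodes $v<w$ contributes $S_v(j_v)-S_w(l_w)-G(X_w)$. The sector after the last node $v$ contributes $S_v(j_v)$. The sector before the first node $w$ contributes $G(X)G(Y_{l_w})-S_w(l_w)-G(X_w)$, where $X=\LL^{-1}$ in the first chart and $X=X_v$ in a chart centred on $E_v$. A chart of weight $1$ centred on $E_v$ contributes $G(X_v)G(Y_1)$. Finally, the arcs on the ray of $v$ which do not pass to the next charts contribute $(1-\frac{o_v}{\LL-1})G(X_v)$. The sum of these terms is (\ref{zeta}). The series $S_v(j)$ depends on $q_v$ only modulo $p_v$. Consequently:

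\smallskip
\noindent{\bf (B)} {\em $Z_C$ is determined by $m$ and the collection of the triples $(\lambda_v,N_v,\nu_v)$.}
\smallskip

\begin{example}
This is the construction of \cite{SSS}. Let $a_1,\ldots,a_4\ge5$ be odd and let $(\varphi_1,\ldots,\varphi_4)=(0,x^2,x,x+x^2)$. Consider the four branches $(y-\varphi_i(x))^2=x^{a_i}$, together with $r-4$ general lines. Only four nodes depend on the $a_i$. They have equal labels, $N=2(m+a_i)$ and $\nu=2+a_i$. So $P_C$, $Z_C$ and the branches do not change when the $a_i$ are permuted. The exponents $(5,5,7,7)$ and $(5,7,5,7)$ give different topological types, because the two branches of type $A_4$ are tangent in the first case only.
\end{example}

For $r=2$ there is no such example, since $\mu=2P_C(1)+r-1$ and the branches give the intersection number. We do not decide the case $r=3$.

\section{Topological types with the same jumping numbers}\label{sec3}

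Let $T(M)$ be the number of topological types with $\mu\le M$. Throughout this section $M$ is large, $R=\sqrt M$, and only curves with $\mu\le M$ are considered. By (\ref{small}) and (\ref{milnor}) they satisfy $k\le m-1\le R$.

\begin{theorem}\label{types}
One has
$$
T(M)=\Big(\frac{\sqrt M}{\log M}\Big)^{\sqrt M}e^{O(\sqrt M)}\,.
$$
\end{theorem}

\begin{proof}
A shape of multiplicity $m$ has fewer than $2m$ vertices. There are at most $4^{2m}$ such rooted trees, at most $2^{2m}$ ways to mark special directions and, by (\ref{small}), at most $4^m$ choices of the $p_v$. So the number of shapes is $e^{O(R)}$.

Fix a shape and put
$$
B=M-(m-1)^2,\qquad c_v=\frac{l_v(l_v-1)}{p_v}\,,\qquad d_v=\lfloor n_vp_v\Delta_v\rfloor\,.
$$
Since $n_vp_ve_v$ is an integer, $e_v$ is determined by $d_v$ and the height of the preceding node. By (\ref{milnor}), $\sum c_vd_v\le B$. Let $U$ be a set of nodes containing the predecessors of its elements. For any $\rho>0$, the number of possible choices of the heights of the nodes in $U$ is therefore at most
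\begin{equation}\label{heights}
e^{B/\rho}\prod_{v\in U}\ \sum_{d\ge0}e^{-c_vd/\rho}\ \le\ e^{B/\rho}\prod_{v\in U}\Big(1+\frac\rho{c_v}\Big)\,.
\end{equation}

Let $U$ consist of all the nodes and let $\rho=4R/\log R$. One has
\begin{equation}\label{budget}
B\le2R(R-k)\,,
\end{equation}
so $e^{B/\rho}\le R^{(R-k)/2}$. Since $p_v\le l_v$, one has $c_v\ge l_v-1\ge\frac12\sqrt{l_v}$. Also $\rho\ge R^{3/4}\ge\sqrt{l_v}$. Thus $1+\rho/c_v\le3\rho/\sqrt{l_v}$, and the number of types of the given shape is at most
\begin{equation}\label{defect}
(3\rho)^Re^{-\theta/4},\qquad\mbox{where}\quad\theta=(R-k)\log R+\sum_v\log l_v\ \ge0\,.
\end{equation}
Summing over the shapes gives the upper bound.

For the lower bound we use curves with smooth branches. Let $b$ be the power of $2$ with $\log R\le b<2\log R$, let $s=\lfloor(R-R/\log R)/b\rfloor$ and $m=sb$. Take the shape whose first node has $s$ directions, each leading to a complete binary tree with $b$ leaves, and with all $p_v=1$. Give the first node height $1$. For each of the other $m-s=R-O(R/\log R)$ nodes choose an integer $\Delta_v$ with
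$$
1\le\Delta_v\le\frac{R}{l_v^2\log R}\,.
$$
Each choice is realized by a union of graphs of polynomials in $x$. By (\ref{milnor}), its Milnor number is at most $(R-R/\log R)^2+R^2/\log R\le M$.

Among these nodes there are $m/2^i$ of weight $2^i$, so the product of their weights is at most $4^m$. Hence there are at least
$$
\Big(\frac R{2\log R}\Big)^{m-s}16^{-m}=\Big(\frac R{\log R}\Big)^Re^{-O(R)}
$$
choices. Two choices give the same type only if they differ by an automorphism of the shape. The number of automorphisms is $s!\,2^{m-s}=e^{O(R)}$, because $s\le R/\log R$.
\end{proof}

Next we have to count collections of local data. We use the following form of Rankin's inequality. Let $z$ be a function on a countable set with values in $(0,\frac12]$ and with sum $A$. Then
\begin{equation}\label{rankin}
\#\Big\{\mbox{collections }\{i_1,\ldots,i_n\}:\ z(i_1)\cdots z(i_n)\ge\eta\Big\}\ \le\ e^{2A}/\eta\,.
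\end{equation}
Indeed, the sum of these products over all collections is $\prod_i(1-z(i))^{-1}\le e^{2A}$.

To apply it we need a summable function on labels. Call the product of the index and the weight of a direction its {\em size}. It is the total multiplicity of the branches lying in this direction. At each node single out one direction of the largest size, by a rule depending only on the label, and call the others {\em minor}.

If one minor direction lies above another, its size is at most half the size of the other. So the minor directions with sizes in $[2^i,2^{i+1})$ carry disjoint sets of branches, and there are at most $m/2^i$ of them. Hence the product of the weights of all the minor directions of the tree is at most $2^{m\sum_{i\ge0}(i+1)2^{-i}}=16^m$.

Fix $\eps>0$. For a label $\lambda$ with weight $l$, index $n$, denominator $p$ and $h$ directions, the minor ones having weights $l'_1,\ldots,l'_{h-1}$, put
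$$
\omega(\lambda)=l^{-1-\eps}\,(np)^{-3}\,4^{-h}\,(l'_1\cdots l'_{h-1})^{-2}\ \le\ \frac12\,.
$$
By (\ref{weights}), the label is determined by these numbers, by the residue of $q$ ($p$ possibilities) and by the position of the special direction, if any ($h+1$ possibilities). Since $\sum_{i\ge1}i^{-2}<4$, it follows that $\sum_\lambda\omega(\lambda)<\infty$. The tree has at most $2m$ directions in total. Together with (\ref{small}) and the bound on the minor directions this gives, for any set $U$ of nodes,
\begin{equation}\label{omega}
\prod_{v\in U}\omega(\lambda_v)\ \ge\ e^{-O(R)}\prod_{v\in U}l_v^{-1-\eps}\,.
\end{equation}

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for large $M$, all but at most $3e^{-\sqrt M}\,T(M)$ of the topological types with $\mu\le M$ have the following properties. For a curve $C$ of this type:
\begin{enumerate}
\item[1)] at least $c^{\sqrt M}\,T(M)=T(M)^{1-o(1)}$ topological types have the same branches as $C$ and the same jumping numbers with the same multiplicities;
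\item[2)] at least $(c\log M)^{\sqrt M}$ of them also have the same motivic zeta function as $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{defect}), the bound on the number of shapes and Theorem~\ref{types}, there is a constant $K$ such that at most $e^{-R}T(M)$ types have $\theta>KR$. Call the other types {\em typical}. They satisfy
\begin{equation}\label{typical}
R-k\le\frac{KR}{\log R}\,,\qquad\prod_vl_v\le e^{KR}\,.
\end{equation}
We count the values of the invariants on the typical types, using $\omega$ with $\eps=1$.

First consider the branches. Let the $i$-th branch have multiplicity $m_i$ and $g_i\le\log_2m_i$ characteristic exponents. At most $r-1$ nodes have several directions, and the height of any other node is a characteristic exponent of each branch above it. So $k\le r-1+\sum g_i$ and
$$
R-k\ \ge\ m-1-k\ \ge\ \sum_i(m_i-1-g_i)\,.
$$
Each term is non-negative, and it is at least $m_i/4$ if $m_i\ge3$. By (\ref{typical}), the branches with $m_i\ge3$ have altogether at most $4KR/\log R$ characteristic exponents. By (\ref{milnor}) all heights are at most $M$. So, for a fixed shape, each of these exponents takes at most $mM$ values, which leaves $e^{O(R)}$ possibilities.

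A branch of multiplicity $2$ is determined by its delta invariant, and the sum of these invariants is at most $\delta(C)\le\mu$. There are $e^{O(R)}$ partitions of integers not exceeding $M$. Thus the typical types have only $e^{O(R)}$ collections of branches.

Now consider $P_C$. Apply (\ref{rankin}) to the pairs $(\lambda,N)$, $N\ge1$, with
\begin{equation}\label{z}
z(\lambda,N)=\omega(\lambda)\,e^{-N/R}\,.
\end{equation}
Here $A=O(R)$. By (\ref{sumN}), (\ref{omega}) and (\ref{typical}), a typical type has $\prod_vz(\lambda_v,N_v)\ge e^{-O(R)}$. By (A), the typical types have only $e^{O(R)}$ polynomials $P_C$.

So the branches and $P_C$ divide the typical types into at most $e^{K_1R}$ classes, for some constant $K_1$. The classes with fewer than $e^{-(K_1+1)R}T(M)$ elements contain altogether at most $e^{-R}T(M)$ types. All the other typical types have property 1).

For property 2), fix $m$ and let $\rho=4R/\log R$ as before. Put
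$$
\xi_v=\frac{N_v}{n_vp_v}-m\,,\qquad\xi'_v=\frac{\nu_v}{n_vp_v}-2\,.
$$
By (\ref{levels}), $0\le\xi'_v\le\xi_v=\sum_{w\le v}l_w\Delta_w$. There are at most $l_w-1$ nodes $v\ge w$. Therefore (\ref{milnor}), (\ref{budget}) and (\ref{typical}) give
$$
\sum_v(\xi_v+\xi'_v)\le2\sum_wl_w(l_w-1)\Delta_w\le2B\le KR\rho\,.
$$
Apply (\ref{rankin}) to the triples $(\lambda,N,\nu)$ with $\xi,\xi'\ge0$, and with
$$
z(\lambda,N,\nu)=\frac{R}{\rho^2}\cdot\frac{\omega(\lambda)}{(np)^2}\cdot e^{-(\xi+\xi')/\rho}\ \le\ \frac12\,.
$$
For a fixed label, the sum of the exponential over $N$ and $\nu$ is at most $(1+np\rho)^2$. So again $A=O(R)$. A typical type has $\prod_vz(\lambda_v,N_v,\nu_v)\ge(R/\rho^2)^Re^{-O(R)}$.

By (A) and (B), the branches, $P_C$ and $Z_C$ therefore divide the typical types into at most
$$
\Big(\frac{\rho^2}R\Big)^Re^{O(R)}\ \le\ T(M)\,(\log M)^{-R}\,e^{K_2R}
$$
classes, for some constant $K_2$. Here we used Theorem~\ref{types}. The classes with fewer than $(\log M)^Re^{-(K_2+1)R}$ elements contain at most $e^{-R}T(M)$ types. All the other typical types have property 2).
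\end{proof}

The proof shows that $e^{O(\sqrt M)}$ polynomials $P_C$ account for almost all the types. The remaining types contribute many more. Let $J(M)$ be the number of different polynomials $P_C$ of curves with $\mu\le M$.

\begin{theorem}\label{spectra}
One has
$$
J(M)=M^{(1/6+o(1))\sqrt M}=T(M)^{1/3+o(1)}\,.
$$
The same holds for the number of spectra of plane curve singularities with $\mu\le M$.
\end{theorem}

\begin{proof}
The number of spectra lies between $J(M)$ and $(R+1)J(M)$, since $r\le R+1$. So we have to show that $\log J(M)=(\frac13+o(1))R\log R$.

For the upper bound fix $\eps>0$ and a shape. Call a node {\em light} if $l_v\le R^{1/3}$ and {\em heavy} otherwise. Let $k'$ and $k''$ be the numbers of light and heavy nodes. Use (\ref{rankin}) with the function (\ref{z}). By (\ref{sumN}) and (\ref{omega}), the pairs $(\lambda_v,N_v)$ of the light nodes form one of at most $e^{O(R)}R^{(1+\eps)k'/3}$ collections. The constant in $O(R)$ may depend on $\eps$.

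The predecessor of a heavy node is heavy. By (\ref{levels}), the pairs $(\lambda_v,N_v)$ of the heavy nodes are thus determined by their heights and by the residues $q_v\bmod p_v$. There are at most $4^m$ choices of the residues. For a heavy node $c_v\ge R^{2/3}/(2p_v)$, so $1+R/c_v\le3p_vR^{1/3}$. By (\ref{heights}) with $\rho=R$ and by (\ref{small}), there are at most $e^{O(R)}R^{k''/3}$ choices of the heights.

Since $k'+k''\le R$ and there are $e^{O(R)}$ shapes, (A) gives $J(M)\le e^{O(R)}R^{(1+\eps)R/3}$. This is the upper bound.

For the lower bound put
$$
u=\lceil\log R\rceil\,,\qquad L=\lfloor(R/u)^{1/3}\rfloor\,,\qquad Q=uL\,,\qquad m=SQL\,,
$$
where $S$ is the largest integer for which $m\le R-R/u$. Then $m=(1-o(1))R$ and $(S+L)L^2\le2R/u$. Our curves consist of $SQ$ {\em bunches} with different tangent lines, each bunch having $L$ smooth branches. The bunches are divided into $S$ groups of $Q$ bunches, numbered by $g=0,\ldots,S-1$.

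A bunch of the group $g$ is given by residues $a_l\in\Z/l\Z$, $1\le l\le L$, with $a_L=0$. Put $N_{L+1}=m$. For $2\le l\le L$, let $N_l$ be the smallest integer in the interval
\begin{equation}\label{interval}
m+(g+L-l)L^2<N_l\le m+(g+L-l+1)L^2
\end{equation}
such that $N_l\equiv a_l\bmod l$ and $N_l\equiv a_{l-1}\bmod(l-1)$. It exists by the Chinese remainder theorem. Then $N_l-N_{l+1}$ is a positive multiple of $l$. Put $e_{L+1}=1$ and $e_l=e_{l+1}+(N_l-N_{l+1})/l$. The bunch with the tangent line $y=\kappa x$ consists of this line and the branches
$$
y=\kappa x+x^{e_l},\qquad l=2,\ldots,L\,.
$$

The first node of the whole curve has level $m$. Each bunch has one node of weight $l$ for each $l=2,\ldots,L$. This node has two directions, of weights $1$ and $l-1$, and by (\ref{levels}) its level is $N_l$. One has $m<N_l\le m+2R/u<2m$. In (\ref{milnor}) a bunch contributes $\sum_l(l-1)(N_l-N_{l+1})\le2LR/u$. Thus
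$$
\mu\le m^2+2mR/u\le(m+R/u)^2\le M\,.
$$

Let us show that, for these curves, $P_C$ determines the number $k_{N,l}$ of nodes of level $N>m$ and weight $l$. Let $\alpha\in(0,1)$ have exact denominator $N$, where $m<N<2m$. Only the nodes of level $N$ and their dead ends contribute to (\ref{jump}). The neighbours of such a node of weight $l$ have multiplicities $1$, $l-1$, $0$ and $-l$ modulo $N$. Since $l<N$, the node and its dead end contribute
$$
\frac12+\saw{\alpha}+\saw{(l-1)\alpha}-\saw{l\alpha}=\lfloor l\alpha\rfloor-\lfloor(l-1)\alpha\rfloor\,.
$$
If $\frac1l<\alpha<\frac1{l-1}$, this is $1$ for the weight $l$ and $0$ for all smaller weights.

Such an $\alpha$ with exact denominator $N$ exists. Indeed, its numerator ranges over an interval of length $y\ge m/L^2\ge R^{1/3}$. If $N$ has $a$ prime divisors, then by inclusion and exclusion this interval contains at least $2^{-a}y-2^a$ integers prime to $N$. This number is positive because $2^a=R^{o(1)}$. So $k_{N,L},k_{N,L-1},\ldots,k_{N,2}$ are found one after another.

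For a fixed $l$, the intervals (\ref{interval}) of different groups are disjoint. Hence $P_C$ determines, for each group and each $l$, the collection of the $Q$ pairs $(a_l,a_{l-1})$. It remains to count these data.

In each group we require that, for every $l<L$, the $Q$ residues $a_l$ be those of $1,\ldots,Q$ in some order. Choose the residues $a_{L-1}$ first, then $a_{L-2}$, and so on. Once the $a_l$ are chosen, each permutation of $\{1,\ldots,Q\}$ gives a choice of the $a_{l-1}$.

Two permutations give the same collection of pairs $(a_l,a_{l-1})$ only if they lie in one double coset of two subgroups: the one preserving the classes modulo $l$ and the one preserving the classes modulo $l-1$. Every class has at most $2Q/(l-1)$ elements, so each subgroup has order at most $(2Q/(l-1))^Q$. Whatever the earlier choices were, this step thus gives at least
$$
Q!\,\Big(\frac{l-1}{2Q}\Big)^{2Q}\ \ge\ \Big(\frac{(l-1)^2}{4eQ}\Big)^Q
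$$
different collections. Multiplying over $l=2,\ldots,L-1$ and over the groups, one gets
$$
\log J(M)\ \ge\ SQ\big(2\log\,(L-2)!-(L-2)\log(4eQ)\big)=m\big(\log L-O(\log u)\big)\,.
$$
The right hand side is $(\frac13-o(1))R\log R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo. La fonction z\^eta d'une monodromie. Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{AADG} M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner, F.~Dachs-Cadefau, V.~Gonz\'alez-Alonso. Poincar\'e series of multiplier ideals in two-dimensional local rings with rational singularities. Adv. Math. 304 (2017), 769--792.

\bibitem{ACLM} E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, I.~Luengo, A.~Melle Hern\'andez. Quasi-ordinary power series and their zeta functions. Mem. Amer. Math. Soc. 178 (2005), no.~841.

\bibitem{Bud} N.~Budur. On Hodge spectrum and multiplier ideals. Math. Ann. 327 (2003), 257--270.

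\bibitem{Cas} R.~Casals. Monodromy of plane curve singularities and quiver mutation. arXiv:2608.12484.

\bibitem{DL} J.~Denef, F.~Loeser. Motivic Igusa zeta functions. J. Algebraic Geom. 7 (1998), 505--537.

\bibitem{DBM} Ph.~Du Bois, F.~Michel. The integral Seifert form does not determine the topology of plane curve germs. J. Algebraic Geom. 3 (1994), 1--38.

\bibitem{ELSV} L.~Ein, R.~Lazarsfeld, K.E.~Smith, D.~Varolin. Jumping coefficients of multiplier ideals. Duke Math. J. 123 (2004), 469--506.

\bibitem{GGP} E.R.~Garc\'ia Barroso, P.D.~Gonz\'alez P\'erez, P.~Popescu-Pampu. The combinatorics of plane curve singularities. In: Handbook of Geometry and Topology of Singularities I, Springer, 2020, 1--150.

\bibitem{Jar} T.~J\"arvilehto. Jumping numbers of a simple complete ideal in a two-dimensional regular local ring. Mem. Amer. Math. Soc. 214 (2011), no.~1009.

\bibitem{Laz} R.~Lazarsfeld. Positivity in Algebraic Geometry II. Springer, 2004.

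\bibitem{Lib} A.~Libgober. Alexander invariants of plane algebraic curves. Proc. Sympos. Pure Math. 40, Part~2 (1983), 135--143.

\bibitem{SSS} R.~Schrauwen, J.~Steenbrink, J.~Stevens. Spectral pairs and the topology of curve singularities. Proc. Sympos. Pure Math. 53 (1991), 305--328.

\bibitem{Sch} A.J.~Schwenk. Almost all trees are cospectral. In: New Directions in the Theory of Graphs, Academic Press, 1973, 275--307.

\bibitem{Tuc} K.~Tucker. Jumping numbers on algebraic surfaces with rational singularities. Trans. Amer. Math. Soc. 362 (2010), 3223--3241.

\bibitem{Wall} C.T.C.~Wall. Singular Points of Plane Curves. Cambridge University Press, 2004.

\bibitem{Yam} M.~Yamamoto. Classification of isolated algebraic singularities by their Alexander polynomials. Topology 23 (1984), 277--287.

\end{thebibliography}

\end{document}
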